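\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Vc}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Optimal decay for integrable damping]{Optimal energy decay for integrable damping on flat tori}
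\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how slowly an integrable damping can dissipate waves on a flat torus. In dimension two, every nonzero integrable damping gives the rate $t^{-1/2}$ known for bounded damping, and this is sharp. In dimension $d\ge3$, for damping bounded below on an open set, the optimal exponent on the standard torus is $1/(d-1)$. On almost every flat torus of dimension $d\ge8$ it is $1/(d-2)$. The optimal rate thus depends on the dimension and on the arithmetic of the lattice.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Introduction}
Let $M=\R^d/\Gamma$ be a flat torus, and write $\T^d=\R^d/2\pi\Z^d$ for the standard one. Given a function $W\ge0$ on $M$, we consider solutions of
\begin{equation}\label{DWE}
(\p_t^2-\Delta+W\p_t)u=0,\qquad (u,\p_tu)|_{t=0}=(u_0,u_1),
\end{equation}
and their energy
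\[
E(u,t)=\frac12\int_M|\nabla u|^2+|\p_tu|^2\,dz .
\]
Anantharaman and L\'eautaud \cite{AL14} proved that if $W$ is bounded, and bounded below on some open set, then $E(u,t)^{1/2}=O(t^{-1/2})$ for regular data on $\T^d$. The exponent is the same in all dimensions, because it comes from the observability of the Schr\"odinger equation.

Kleinhenz and Wang \cite{KW22} allowed $W$ to blow up along a hypersurface like an $L^p$ function of the normal variable. For such \emph{normally $L^p$} damping, observability gave them the rate $t^{-1/(2+1/p)}$, which deteriorates to $t^{-1/3}$ as $p\to1$. Their slowest examples have rates approaching $t^{-1/2}$, and they point out the gap that remains. This suggests two questions.

\begin{question}\label{q1}
Can singular damping on a torus give decay slower than $t^{-1/2}$?
\end{question}
\begin{question}\label{q2}
What is the best rate that holds for all integrable damping, with no assumption on the shape of the singularities?
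\end{question}

\subsection{Main results}
By an \emph{integrable damping} we mean a nonzero function $0\le W\in L^1(M)$. The space $\Dc$ of initial data and the notion of stability at a given rate are in Definition \ref{d:data}. In two dimensions no loss occurs at all.

\begin{theorem}[Decay on two-dimensional tori]\label{t:two}
Let $M$ be any flat torus of dimension two and let $W$ be any integrable damping. There is $C>0$ such that
\[
E(u,t)^{\frac12}\le C\jp t^{-\frac12}\|(u_0,u_1)\|_\Dc
\]
for all $t\ge0$ and all $(u_0,u_1)\in\Dc$.
\end{theorem}

We parametrize flat tori by the Gram matrix of a basis of the dual lattice. ``Almost every'' refers to Lebesgue measure on these matrices.

\begin{theorem}[Decay in higher dimensions]\label{t:high}
Let $W$ be an integrable damping that is bounded below by a positive constant on some nonempty open set, and let $\e>0$.
\begin{enumerate}
\item If $M=\T^d$ and $d\ge3$, then \eqref{DWE} is stable at rate $\jp t^{-\frac1{d-1}+\e}$.
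\item If $d\ge8$ and $M$ lies outside a null set of flat tori, independent of $W$ and $\e$, then \eqref{DWE} is stable at rate $\jp t^{-\frac1{d-2}+\e}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness of the exponents]\label{t:sharp}
In each case below there is an integrable damping with the stated property. It can be taken smooth away from a closed flat hypersurface, and equal to $1$ outside an arbitrarily thin neighbourhood of that hypersurface.
\begin{enumerate}
\item $M$ is any flat torus of dimension two, $r(t)=o(t^{-1/2})$ is given, and \eqref{DWE} is not stable at rate $r$.
\item $M=\T^d$ with $d\ge3$, and \eqref{DWE} is not stable at rate $\jp t^{-\alpha}$ for any $\alpha>\frac1{d-1}$. If $d=3$, it is not stable at rate $\jp t^{-1/2}$ either.
\item $M$ is any flat torus of dimension $d\ge4$, $r(t)=o(t^{-1/(d-2)})$ is given, and \eqref{DWE} is not stable at rate $r$.
\end{enumerate}
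\end{theorem}

Let $\alpha(M)$ be the supremum of the exponents $\alpha$ such that every $W$ as in Theorem \ref{t:high} gives stability at rate $\jp t^{-\alpha}$. Our answer to Question \ref{q2} is
\[
\alpha(M)=\begin{cases}
1/2&\text{for every flat torus of dimension }2,\\
1/(d-1)&\text{for the standard torus }\T^d,\ d\ge3,\\
1/(d-2)&\text{for almost every flat torus of dimension }d\ge8 .
\end{cases}
\]
The answer to Question \ref{q1} is therefore no in dimension two and yes on $\T^d$ for every $d\ge3$. The exponent on $\T^4$ is exactly $1/3$, and Schr\"odinger observability gives no dimension-free rate for integrable damping.

\begin{definition}[Initial data and stability]\label{d:data}
Let $\Vc=\{v\in H^1(M):\sqrt Wv\in L^2\}$, with $\|v\|_\Vc^2=\|v\|_{H^1}^2+\|\sqrt Wv\|_{L^2}^2$. Let $\Dc$ consist of the pairs $(u_0,u_1)\in\Vc\times\Vc$ such that the distribution $-\Delta u_0+Wu_1$ is in $L^2$, and put
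\[
\|(u_0,u_1)\|_\Dc=\|u_0\|_\Vc+\|u_1\|_\Vc+\|-\Delta u_0+Wu_1\|_{L^2}.
\]
For a positive function $r$, we call \eqref{DWE} \emph{stable at rate $r$} if there is $C$ such that $E(u,t)^{1/2}\le Cr(t)\|(u_0,u_1)\|_\Dc$ for all $t\ge0$ and all data in $\Dc$.
\end{definition}

For bounded $W$ this is the usual space $H^2\times H^1$. For normally $L^p$ damping, $\Vc=H^1$ by the Sobolev multiplier lemma of \cite{KW22}, so $\Dc$ is the space used there. In particular, the gap of \cite{KW22} is empty in dimensions two and three.

\begin{corollary}
For normally $L^p$ damping with $1\le p<\infty$, the rate of \cite{KW22} improves to $\jp t^{-1/2}$ on $\T^2$ and to $\jp t^{-1/2+\e}$ on $\T^3$.
\end{corollary}

Theorem \ref{t:two} rests on an estimate for the free Laplacian.

\begin{theorem}[Observability with an integrable source]\label{t:obs}
Let $M$ be a flat torus of dimension two and let $\omega\subset M$ have positive measure. There is $C>0$ such that for all $\lambda\in\R$ and all $v\in L^2(M)$ with $(\Delta+\lambda^2)v\in L^1(M)$,
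\[
\|v\|_{L^2(M)}\le C\big(\|v\|_{L^2(\omega)}+\|(\Delta+\lambda^2)v\|_{L^1(M)}\big).
\]
\end{theorem}

\begin{remark}
Here is the mechanism behind Theorem \ref{t:sharp}(2). Strong damping on a tiny sphere absorbs almost nothing and acts as a Dirichlet obstacle. A cloud of such spheres acts as a real repulsive potential. We place clouds along thin parallel wires. Eigenfunctions of the cross-section $\T^{d-1}$ can focus on the wires with a gain equal to their multiplicity, which is about $\lambda^{d-3}$. Hence a very small charge on the wires is enough to confine such a mode to a slab. Theorem \ref{t:high}(2) shows that a generic lattice does not allow this. There, nothing is essentially worse than a cavity one wavelength across.
\end{remark}

\begin{remark}
We do not determine $\alpha(M)$ for generic tori with $3\le d\le7$. Our examples with $d\ge3$ are not claimed to be normally $L^1$, and we leave open the optimal exponent in that smaller class for $d\ge4$. The sharpness of $t^{-1/2}$ among bounded damping functions is not addressed here.
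\end{remark}

\subsection{Literature review}
Continuous damping gives uniform exponential decay when it meets every geodesic \cite{RT74}. Without this condition, the rate on a torus depends on how $W$ vanishes. Sharp results for bounded damping with power-like profiles are in the appendix of \cite{AL14} and in \cite{Kle19,DK20}, and the role of the shape of the damped set is studied in \cite{Sun23,DKP25}. In two dimensions, the theorem of Burq and Zworski \cite{BZ19} gives the rate $t^{-1/2}$ for every nonzero bounded damping. Deng \cite{Den26} recently improved this to $o(t^{-1/2})$ on $\T^2$.

The work closest to ours is \cite{KW22}, with its abstract sequel \cite{KW23} and the earlier paper \cite{CPSST23}. These treat the damping as an operator between Sobolev spaces, and their rates depend on how many derivatives it loses. A general integrable $W$ need not even map $H^1$ to $H^{-1}$. The generator for such damping was constructed in \cite{FST18,Ger24}. Its spectrum may contain zero, which is why we ask that $\sqrt Wu_0\in L^2$; see \cite{AGRS26} for this low-frequency effect. Logarithmic decay for unbounded damping on general domains is obtained in \cite{LT26}.

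With an $L^2$ source, Theorem \ref{t:obs} is the stationary form of the observability theorem of \cite{BZ19}; see also \cite{BBZ13}. Our proof uses Jarn\'\i k's argument on lattice points in short arcs \cite{Jar26}, Zygmund's $L^4$ argument \cite{Zyg74} and Nazarov's inequality \cite{Naz93}. Decomposition into clusters goes back to Connes \cite{Con76} and is used for observability in \cite{BZh25}. The additional step here is to observe a set of frequencies that reaches far outside the usual spectral window, so that the remaining ones are square summable.

Weyl sums averaged over the quadratic form are used on generic tori in \cite{GM22}. The passage from observability to decay by integration in time is in the spirit of \cite{Har89}. That small obstacles produce an effective potential is classical \cite{RT75,CM82}, and our wires are analogues of the point scatterers of \cite{Seb90}.

\subsection{Paper outline}
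Section \ref{s:semi} constructs the semigroup and reduces decay to a stationary estimate with an integrable source. Section \ref{s:obs} proves such estimates, and with them Theorems \ref{t:two}, \ref{t:high} and \ref{t:obs}. Section \ref{s:sharp} proves Theorem \ref{t:sharp}. Throughout, $\|\cdot\|$ applied to a function is its $L^2(M)$ norm, and $P_\lambda=-\Delta-i\lambda W-\lambda^2$.

\section{Semigroups generated by integrable damping}\label{s:semi}
\subsection{The generator}
Smooth functions are dense in $\Vc$. Indeed, truncations of $v\in\Vc$ converge to $v$ in $\Vc$. For bounded $v$, mollifications converge in $H^1$ and, along a subsequence, boundedly almost everywhere, which suffices because $W\in L^1$. So the distributional equations below may be tested against elements of $\Vc$. Since $W$ is bounded below on a set of positive measure, Poincar\'e's inequality gives
\begin{equation}\label{e:poin}
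\|v\|\le C\big(\|\nabla v\|+\|\sqrt Wv\|\big),\qquad v\in\Vc .
\end{equation}
Let $\Hc=(H^1/\mathbb C)\times L^2$, with $\|(u,v)\|_\Hc^2=\|\nabla u\|^2+\|v\|^2$, and define
\[
\Ac(u,v)=(v,\Delta u-Wv),\qquad D(\Ac)=\{(u,v)\in\Hc: v\in\Vc,\ \Delta u-Wv\in L^2\}.
\]

\begin{proposition}[Contraction semigroup]\label{p:semi}
The operator $\Ac$ generates a contraction semigroup on $\Hc$. For $U=(u,v)\in D(\Ac)$,
\begin{equation}\label{e:diss}
\re\jp{\Ac U,U}_\Hc=-\|\sqrt Wv\|^2,\qquad \|v\|_\Vc\le C\big(\|U\|_\Hc+\|\Ac U\|_\Hc\big).
\end{equation}
For real $\lambda\ne0$, the operator $P_\lambda:\Vc\to\Vc^*$ is invertible.
\end{proposition}
\begin{proof}
1. Testing $\Delta u-Wv$ against $v$ gives the identity in \eqref{e:diss}, and the inequality follows from it. Given $(f,g)\in\Hc$, the Riesz theorem provides $v\in\Vc$ with $(-\Delta+W+1)v=g+\Delta f$. Then $(1-\Ac)(v+f,v)=(f,g)$. So $\Ac$ is maximally dissipative, and the Lumer--Phillips theorem applies.

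2. The form of $P_\lambda+\lambda^2+1$ has real part $\|v\|_{H^1}^2$ and imaginary part $-\lambda\|\sqrt Wv\|^2$, so this operator is invertible. Since $\Vc$ embeds compactly in $L^2$, $P_\lambda$ is Fredholm of index zero. If $P_\lambda v=0$, then $\sqrt Wv=0$. Thus $v$ is an eigenfunction of $\Delta$ vanishing on a set of positive measure, and $v=0$.
\end{proof}

If $v(t)$ is the second component of $e^{t\Ac}(u_0,u_1)$, the solution of \eqref{DWE} is $u(t)=u_0+\int_0^tv$, and $2E(u,t)=\|e^{t\Ac}(u_0,u_1)\|_\Hc^2$.

\subsection{Observability gives polynomial decay}
\begin{proposition}[Reduction to a stationary estimate]\label{p:decay}
Let $s\ge0$. Suppose that
\begin{equation}\label{e:O}
\|v\|\le C\big(\|f\|+\|\sqrt Wv\|+\jp\lambda^s\|\phi\|\big)
\end{equation}
for all $\lambda\in\R$, $v\in\Vc$ and $f,\phi\in L^2$ with $(\Delta+\lambda^2)v=f+\sqrt W\phi$. Then \eqref{DWE} is stable at rate $\jp t^{-1/(2s+2)}$.
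\end{proposition}
\begin{proof}
Fix an integer $N\ge s$ and let $R\ge1$. The constants below do not depend on $R$.

1. First let $U=(u_0,u_1)\in D(\Ac^{N+3})$ with $u_0\in\Vc$, and put $a_j=\|\Ac^jU\|_\Hc$. By \eqref{e:diss}, $v=\p_tu$ belongs to $C^{N+2}([0,\infty);\Vc)$, and for $j\le N+2$,
\[
\sup_t\|\p_t^jv\|\le a_j,\qquad \int_0^\infty\|\sqrt W\p_t^jv\|^2dt\le a_j^2 .
\]
Take $\chi\in C_c^\infty(0,T+2)$ equal to $1$ on $[1,T+1]$, with derivatives bounded independently of $T$. Since $v$ solves the damped wave equation,
\[
(\Delta-\p_t^2)(\chi v)=-(2\chi'\p_tv+\chi''v)+\sqrt W\big(\chi\sqrt W\p_tv\big).
\]
Take the Fourier transform in $t$ and apply \eqref{e:O}, using $\jp\lambda^{2s}\le CR^{2s}(1+|\lambda/R|^{2N})$. Plancherel's theorem and the limit $T\to\infty$ give
\[
\int_0^\infty\|v\|^2dt\le CX,\qquad X=a_0^2+R^{2s}\Big(a_1^2+R^{-2N}\sum_{j=1}^{N+1}a_j^2\Big).
\]

2. Testing \eqref{DWE} against $u(t)\in\Vc$ gives
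\[
\frac d{dt}\Big(\re\jp{v,u}+\frac12\|\sqrt Wu\|^2\Big)=\|v\|^2-\|\nabla u\|^2 .
\]
By \eqref{e:poin}, the quantity in parentheses is at least $-Ca_0^2$ at all times, and at most $C(a_0^2+\|\sqrt Wu_0\|^2)$ at $t=0$. The energy is nonincreasing, so
\begin{equation}\label{e:tE}
tE(u,t)\le\int_0^\infty E(u,\tau)\,d\tau\le C\big(X+\|\sqrt Wu_0\|^2\big).
\end{equation}

3. Now let $U\in\Dc$ with $\|U\|_\Dc=1$. The operator $J=R(R-\Ac)^{-1}$ is a contraction, and $\Ac J=R(J-1)$. Put $U_R=J^{N+3}U$. Then $\|\Ac^jU_R\|_\Hc\le CR^{j-1}$ for $1\le j\le N+1$, and
\[
U_R-U=\Ac Z,\qquad Z=R^{-1}\sum_{j=1}^{N+3}J^jU,\qquad \|Z\|_\Hc+\|\Ac Z\|_\Hc\le C/R .
\]
The first component of $\Ac Z$ is the second component of $Z$, which is bounded in $\Vc$ by \eqref{e:diss}. Hence the first component of $U_R$ has a representative bounded in $\Vc$. Applying \eqref{e:tE} to $U_R$ and contractivity to $U-U_R$, we get
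\[
\|e^{t\Ac}U\|_\Hc\le C\big(R^st^{-1/2}+R^{-1}\big).
\]
For $t\ge1$ choose $R=t^{1/(2s+2)}$.
\end{proof}

\section{Observability estimates with an integrable source}\label{s:obs}
Let $\Lambda$ be the lattice of frequencies of $M$, and normalize Fourier coefficients so that $\|v\|^2=\sum|\hat v(\xi)|^2$. For $\Nc\subset\Lambda$, let $v_\Nc$ be the part of $v$ with spectrum in $\Nc$. Write $D(\xi)=|\xi|^2-\lambda^2$. If $(\Delta+\lambda^2)v=f+G$, then
\begin{equation}\label{e:four}
-D\hat v=\hat f+\hat G,\qquad |\hat G(\xi)|\le C\|G\|_{L^1}.
\end{equation}
We call $\Nc$ \emph{observable} from $\omega$ with constant $C_0$ if $\|w\|\le C_0\|w\|_{L^2(\omega)}$ for all $w$ with spectrum in $\Nc$. In that case, with $\Fc=\Lambda\setminus\Nc$, the triangle inequality gives
\begin{equation}\label{e:split}
\|v\|\le C_0\|v\|_{L^2(\omega)}+(C_0+1)\|v_\Fc\|.
\end{equation}
In each setting we choose $\Nc$, depending on $\lambda$, so that \eqref{e:four} controls $v_\Fc$.

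\subsection{Observable sets of frequencies}
Join two points of $\Nc$ when their distance is at most $R$, and call the connected components \emph{$R$-clusters}. We use two known results. The first is Nazarov's inequality \cite{Naz93}: if $k_1,\dots,k_n$ are distinct integers and $F\subset\R/2\pi\Z$ has positive measure, then
\begin{equation}\label{e:naz}
\sum_j|c_j|\le(C/|F|)^{n-1}\sup_{\tau\in F}\Big|\sum_jc_je^{ik_j\tau}\Big|,
\end{equation}
with $C$ absolute. The second is that for each nonempty open $\omega\subset\T^d$ there is $C$ such that $\|w\|\le C\|w\|_{L^2(\omega)}$ for all eigenfunctions $w$ of $\Delta$ \cite{Con76,AM14}.

\begin{lemma}[Clusters]\label{l:clus}
Given $\omega\subset M$ of positive measure and numbers $n,K\ge1$, there are $R$ and $C_0$ such that $\Nc$ is observable from $\omega$ with constant $C_0$ in each of the following cases.
\begin{enumerate}
\item[(a)] The $R$-clusters have at most $n$ points, and $\|w\|_{L^4}\le K\|w\|$ for all $w$ with spectrum in $\Nc$.
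\item[(b)] The $R$-clusters have at most $n$ points, and $\omega$ is open.
\item[(c)] $M=\T^d$, $\omega$ is open, and each $R$-cluster lies on a sphere centred at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Suppose $w\ne0$ has at most $n$ frequencies. Choose $\gamma\in\Gamma$ so that the integers $\xi\cdot\gamma/2\pi$ are distinct for these frequencies. Apply \eqref{e:naz} to $\tau\mapsto w(z+\tau\gamma/2\pi)$ and integrate in $z$. This shows that $\{|w|\le\e\|w\|\}$ has measure at most $C\e^{1/n}$, where $C$ depends only on $n$ and $M$.

In case (a) put $b_0=\mathbf 1_\omega$. In the other cases take a continuous function $0\le b_0\le\mathbf 1_\omega$ equal to $1$ on a ball. By the bound just proved, or by the eigenfunction estimate in case (c), there is $c>0$ independent of $R$ such that $\int b_0|w|^2\ge c\|w\|^2$ whenever the spectrum of $w$ lies in one cluster.

2. Approximate $b_0$ by a real trigonometric polynomial $b$, in $L^2$ in case (a) and uniformly otherwise, so that
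\[
\Big|\int(b-b_0)|w|^2\Big|\le\frac c4\|w\|^2
\]
for all $w$ with spectrum in $\Nc$. The choice of $b$ depends only on $b_0$, $c$ and $K$. Let $R$ bound the frequencies of $b$. Then $\int b|w|^2=\sum_{\mathcal C}\int b|w_{\mathcal C}|^2$, where $\mathcal C$ runs over the $R$-clusters. Therefore $\int b_0|w|^2\ge\frac c2\|w\|^2$.
\end{proof}

\subsection{Two-dimensional tori}
\begin{proposition}[Selection of frequencies]\label{p:sel}
Let $d=2$. There is $K$, depending only on $\Lambda$, such that for all large $\lambda$ there is a set $\Nc\subset\Lambda$ with the following properties.
\begin{enumerate}
\item $\sum_{\xi\notin\Nc}D(\xi)^{-2}\le K$.
\item $\|w\|_{L^4}\le K\|w\|$ for all $w$ with spectrum in $\Nc$.
\item For each $R$, the $R$-clusters of $\Nc$ have at most four points once $\lambda$ is large enough.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Put $\ell=\kappa\lambda^{1/3}$, with $\kappa>0$ small. Divide the plane into equal half-open sectors at the origin, of angle between $\ell/\lambda$ and $2\ell/\lambda$. A \emph{cell} is the set of lattice points in one sector with $|D|\le\ell$. Such points satisfy $\big||\xi|-\lambda\big|\le\ell/\lambda$. So a cell lies in a rectangle with sides $C\ell$ and $C\ell^2/\lambda$, whose area is $O(\kappa^3)$. We fix $\kappa$ so small that this rectangle contains no nondegenerate lattice triangle. Then every cell lies on a line.

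Let $\Nc$ consist of two points with the smallest values of $|D|$ from each cell, or of the whole cell if it has fewer points. Five points of diameter at most $4R$ meet at most two cells when $\lambda$ is large. This proves (3).

2. The number of lattice points in a disc of radius $\rho\ge1$ centred at the origin is $c_\Lambda\rho^2+O(\rho^{2/3})$; see \cite{Hux96}. Hence $\#\{|D|\le T\}\le C(T+\lambda^{2/3})$ for $T\ge1$, and dyadic summation gives
\[
\sum_{|D|>\ell}D^{-2}\le C(\ell^{-1}+\lambda^{2/3}\ell^{-2})\le C .
\]

Consider next a cell with at least three points. It lies in $\{\xi_0+j\eta:j\in\Z\}$ for a primitive vector $\eta\in\Lambda$. We have $D(\xi_0+j\eta)=|\eta|^2(j-j_1)(j-j_2)$ for some $j_1,j_2\in\mathbb C$. So at most $2+4\sqrt T/|\eta|$ points of the cell have $|D|\le T$, and the $k$-th smallest value of $|D|$ is at least $(k-2)^2|\eta|^2/16$ for $k\ge3$. The points of the cell outside $\Nc$ thus contribute at most $C|\eta|^{-4}$ to the sum in (1).

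A given $\eta$ arises from boundedly many cells. Indeed, if $\xi$ and $\xi+j\eta$ are distinct points of a cell, then $|j\eta|\le C\ell$ and $|2j\,\xi\cdot\eta|\le2\ell+|j\eta|^2$. So $\xi$ is within distance $C\ell$ of the line $\eta^\perp$. Since $\sum_{\eta\ne0}|\eta|^{-4}<\infty$, we obtain (1).

3. Split $\Nc$ into boundedly many classes. We require that each class lie in a sector of angle $\pi/4$, and contain no two points from the same cell or from adjacent cells. For large $\lambda$, differences of distinct points of a class have length at least $\ell/2$, and the lines they span make angles at most $\pi/3$ with one another. So any two such differences $h,h'$ satisfy $|h\cdot h'|\ge\ell^2/8$.

Suppose that $\xi$, $\xi+h$, $\xi+h'$ and $\xi+h+h'$ lie in one class, with $h,h'\ne0$. Then
\[
2|h\cdot h'|=|D(\xi+h+h')-D(\xi+h)-D(\xi+h')+D(\xi)|\le4\ell,
\]
which is impossible for $\ell>16$. Hence a nonzero vector is a difference of two points of the class in at most one way. Parseval's identity for $|w|^2$ gives $\|w\|_{L^4}\le C\|w\|$ on each class, and (2) follows.
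\end{proof}

\begin{proof}[Proof of Theorems \ref{t:obs} and \ref{t:two}]
For $|\lambda|\ge\lambda_0$, with $\lambda_0$ large, Proposition \ref{p:sel} and Lemma \ref{l:clus}(a) give a set $\Nc$ that is observable from $\omega$ with a uniform constant, and for which $\sum_\Fc D^{-2}$ is uniformly bounded. For $|\lambda|\le\lambda_0$, the finite set $\Nc=\{|\xi|^2\le\lambda_0^2+1\}$ has the same two properties. By \eqref{e:four}, $\|v_\Fc\|\le C\|(\Delta+\lambda^2)v\|_{L^1}$. Now \eqref{e:split} proves Theorem \ref{t:obs}.

Take $\omega=\{W\ge c\}$ with $c>0$ small. Since $\|f+\sqrt W\phi\|_{L^1}\le C(\|f\|+\|\phi\|)$, Theorem \ref{t:obs} gives \eqref{e:O} with $s=0$. Proposition \ref{p:decay} then gives Theorem \ref{t:two}.
\end{proof}

\subsection{The standard torus}
In the rest of this section, $\omega$ is a nonempty open set on which $W\ge c>0$. We let $v,f,\phi$ be as in Proposition \ref{p:decay} and put $G=\sqrt W\phi$, so that $\|G\|_{L^1}\le C\|\phi\|$. Very high frequencies are controlled by the energy identity.

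\begin{lemma}[Removing high frequencies]\label{l:high}
Suppose that for each $\lambda$ we are given a set $\Nc$, observable from $\omega$ with a constant independent of $\lambda$. Put $\Fc_B=\{\xi\notin\Nc:|\xi|\le B\jp\lambda\}$. If for all $B\ge1$ and $\delta>0$,
\begin{equation}\label{e:far}
\|v_{\Fc_B}\|^2\le\delta\|v\|^2+C_{B,\delta}\big(\|f\|^2+\jp\lambda^{2s}\|G\|_{L^1}^2\big),
\end{equation}
then \eqref{e:O} holds.
\end{lemma}
\begin{proof}
Testing the equation against $v$ gives $\|\nabla v\|^2\le\lambda^2\|v\|^2+\|f\|\|v\|+\|\phi\|\|\sqrt Wv\|$. So the part of $v$ with $|\xi|>B\jp\lambda$ has norm at most
\[
B^{-1}\big(2\|v\|+\|f\|+\|\phi\|+\|\sqrt Wv\|\big).
\]
Insert this and \eqref{e:far} in \eqref{e:split}. For $B$ large and $\delta$ small, the multiples of $\|v\|$ on the right are absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}(1)]
1. Take $R$ from Lemma \ref{l:clus}(c). Order the spheres $\{|\xi|^2=m\}$, $m=0,1,2,\dots$, by the value of $|m-\lambda^2|$, breaking ties by $m$. Put $\xi\in\Z^d$ in $\Nc$ if no lattice point within distance $R$ of $\xi$ lies on an earlier sphere. Two points of $\Nc$ within distance $R$ lie on the same sphere. So $\Nc$ is observable with a uniform constant.

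If $\xi\notin\Nc$, then $\xi$ is not on the first sphere, so $|D(\xi)|\ge1/2$. Moreover $|D(\xi+\eta)|\le|D(\xi)|$ for some $\eta\in\Z^d$ with $0<|\eta|\le R$. Subtracting, we find
\begin{equation}\label{e:plane}
|\xi\cdot\eta|\le C|D(\xi)|.
\end{equation}

2. For fixed $\eta\ne0$ and all integers $j$ and $m\ge0$,
\begin{equation}\label{e:count}
\#\{\xi\in\Z^d:|\xi|^2=m,\ \xi\cdot\eta=j\}\le C_{\eta,\e}\jp m^{\frac{d-3}2+\e}.
\end{equation}
To see this, complete $\eta$ to an orthogonal basis of $\R^d$ by integer vectors $e_1,\dots,e_{d-1}$. The point $\xi$ is determined by the integers $k_i=\xi\cdot e_i=O(\sqrt m)$, which satisfy $\sum k_i^2/|e_i|^2=m-j^2/|\eta|^2$. Once $k_3,\dots,k_{d-1}$ are fixed, we must represent an integer of size $O(m)$ by a fixed positive definite binary form. The divisor bound allows $O(\jp m^\e)$ representations.

3. By \eqref{e:plane} and \eqref{e:count}, the sphere $|\xi|^2=m$ contains at most $C|m-\lambda^2|\jp m^{(d-3)/2+\e}$ points outside $\Nc$. Therefore
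\[
\sum_{\Fc_B}D^{-2}\le C_B\jp\lambda^{d-3+2\e}\sum_{\substack{0\le m\le B^2\jp\lambda^2\\|m-\lambda^2|\ge1/2}}\frac1{|m-\lambda^2|}\le C_B\jp\lambda^{d-3+3\e}.
\]
With \eqref{e:four} this gives \eqref{e:far} for $2s=d-3+3\e$. Lemma \ref{l:high} and Proposition \ref{p:decay} finish the proof.
\end{proof}

\subsection{Almost every torus}
Using a basis, identify $\Lambda$ with $\Z^d$, so that $|\xi|^2=Q(k)=k\cdot Qk$ for the Gram matrix $Q$. Counting lattice points cannot give the exponent we want, because it ignores that $\hat G$ must be small where $D$ is small. To exploit this we use the sums
\[
\Theta_N(t)=\sup_{\theta\in\R^d}\Big|\sum_{|k|_\infty\le N}e^{i(tQ(k)+\theta\cdot k)}\Big|,\qquad I_{N,\delta}=\int_\R|t|e^{-\delta|t|}\Theta_N(t)\,dt .
\]

\begin{lemma}[Averaged Weyl sums]\label{l:weyl}
Let $d\ge8$. For almost every $Q$, we have $I_{N,\delta}\le C_{Q,\delta}N^{d-4}(\log N)^{d+2}$ for all $\delta>0$ and all $N=2,4,8,\dots$.
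\end{lemma}
\begin{proof}
Squaring the sum and summing geometric series gives
\[
\Theta_N(t)^2\le\sum_{|h|_\infty\le2N}\ \prod_{j=1}^d\min\big(2N+1,|\sin(t(Qh)_j)|^{-1}\big).
\]
Let each entry $Q_{ij}$, $i\le j$, range over an interval of length one. For $h\ne0$ choose $i$ with $|h_i|=|h|_\infty$. Integrate first in $Q_{ii}$, which occurs only in the $i$-th factor. Then integrate in each $Q_{ij}$, $j\ne i$, which occurs only in the $j$-th of the remaining factors. Each integration gives at most $C(1+|th_i|^{-1})\log N$. Summing over $h$,
\[
\int\Theta_N(t)^2dQ\le C(N^d+|t|^{-d})(\log N)^{d+1}.
\]
Use this for $|t|\ge N^{-2}$, and the trivial bound $\Theta_N\le CN^d$ otherwise. Since $d/2\le d-4$,
\[
\int I_{N,\delta}\,dQ\le C_\delta(N^{d/2}+N^{d-4})(\log N)^d\le C_\delta N^{d-4}(\log N)^d.
\]
Thus the sum of $N^{4-d}(\log N)^{-d-2}I_{N,\delta}$ over dyadic $N$ is finite for almost every $Q$. By monotonicity it suffices to treat countably many $\delta$.
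\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}(2)]
Assume that $Q$ satisfies Lemma \ref{l:weyl} and that its entries $Q_{ij}$, $i\le j$, are linearly independent over $\mathbb Q$. This excludes a null set.

1. Take $R$ from Lemma \ref{l:clus}(b) with $n=d+1$. We claim that for $H>0$ small and independent of $\lambda$, the $R$-clusters of $\Nc=\{|D|\le H\}$ have at most $d+1$ points. A larger cluster contains $d+2$ points of diameter at most $(d+1)R$. Among these choose a minimal affinely dependent set $\{k+h_i\}$, with $h_1=0$. There are only finitely many possibilities for $(h_i)$. For each there are nonzero integers $c_i$ with $\sum c_i=0$ and $\sum c_ih_i=0$, and this relation is unique up to a scalar.

The matrix $\sum c_ih_ih_i^T$ is not zero. Otherwise $(c_i\,l(h_i))_i$ would be another such relation for each linear form $l$, and every $l$ would be constant on the distinct points $h_i$. By the independence of the entries of $Q$,
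\[
\sum c_iD(k+h_i)=\sum c_iQ(h_i)\ne0 .
\]
The right side takes finitely many values, while the left side is at most $H\sum|c_i|$ in modulus. This proves the claim, so $\Nc$ is observable with a uniform constant.

2. Let $N\le C_B\jp\lambda$ be dyadic and such that $\Fc_B\subset\{|k|_\infty\le N\}$. The sums below run over this cube. By \eqref{e:four},
\begin{equation}\label{e:lor}
\|v_{\Fc_B}\|^2\le C_H\Big(\|f\|^2+\sum\frac{|\hat G|^2}{1+D^2}\Big).
\end{equation}
For $0<\delta<1$ we have
\[
\frac1{1+D^2}=\frac\delta{\delta^2+D^2}+\frac12\int_\R\big(e^{-|t|}-e^{-\delta|t|}\big)e^{itD}dt,
\]
and the function in parentheses is at most $|t|e^{-\delta|t|}$ in modulus. Writing $|\hat G|^2$ as a double integral shows that $|\sum e^{itD}|\hat G|^2|\le C\Theta_N(t)\|G\|_{L^1}^2$. For the first term we use $|\hat G|^2\le2D^2|\hat v|^2+2|\hat f|^2$. Altogether,
\[
\sum\frac{|\hat G|^2}{1+D^2}\le2\delta\|v\|^2+2\delta^{-1}\|f\|^2+CI_{N,\delta}\|G\|_{L^1}^2 .
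\]
The constant $C_H$ in \eqref{e:lor} does not depend on $\delta$. So Lemma \ref{l:weyl} gives \eqref{e:far} with $2s=d-4+\e$, and we conclude by Lemma \ref{l:high} and Proposition \ref{p:decay}.
\end{proof}

\section{Sharpness of energy decay}\label{s:sharp}
Let $x$ be the signed distance to a closed flat hypersurface of $M$; on $\T^d$ we take the first coordinate. A \emph{slab} is a set $\{a_1<x<a_2\}$ near this hypersurface. It is isometric to the product of an interval and a flat torus of dimension $d-1$.

\begin{definition}[Traps]
Let $\lambda\ge1$ and $K>0$. A \emph{trap} of frequency $\lambda$ and quality $K$ in a slab $S$ is a nonzero function $0\le\nu\in C_c^\infty(S)$ for which there are $u\in C_c^\infty(S)$ and $f\in L^2$ with $\|u\|=1$ and
\[
|(\Delta+\lambda^2)u-f|\le\nu,\qquad \|\nu\|_{L^1}^2\le\frac1K,\qquad \|f\|\le\frac1{K\lambda},\qquad \sup_{\supp\nu}|u|\le\frac1{\lambda\sqrt K}.
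\]
\end{definition}

\begin{lemma}[Traps prevent decay]\label{l:trap}
Suppose that \eqref{DWE} is stable at rate $r$. There is $c>0$ with the following property. If $\nu$ is a trap in $S$, if $W=\gamma\nu/\|\nu\|_{L^1}$ on $S$ with $0<\gamma\le1$, and if $\gamma K\lambda\ge6$, then
\[
r(\gamma K\lambda^2/24)\ge c/\lambda .
\]
\end{lemma}
\begin{proof}
1. Let $\Rc=\|P_\lambda^{-1}\|_{L^2\to L^2}$; by conjugation this is also the norm of $P_{-\lambda}^{-1}$. We can write $(\Delta+\lambda^2)u=f+\sqrt W\phi$ with
\[
\|\phi\|^2\le\|\nu\|_{L^1}^2/\gamma\le(\gamma K)^{-1},\qquad \lambda^2\|\sqrt Wu\|^2\le\gamma/K\le(\gamma K)^{-1}.
\]
Let $w=P_{-\lambda}^{-1}u$. Then $\|w\|\le\Rc$, and testing against $w$ gives $\lambda\|\sqrt Ww\|^2\le\Rc$. With $\theta=\Rc/(\gamma K\lambda)$,
\[
1=|\jp{P_\lambda u,w}|\le\|f\|\|w\|+\big(\|\phi\|+\lambda\|\sqrt Wu\|\big)\|\sqrt Ww\|\le\theta+2\sqrt\theta .
\]
Hence $\theta\ge1/6$, that is, $\Rc\ge\gamma K\lambda/6\ge1$.

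2. Choose $v\in\Vc$ with $\|v\|=1$ and $\|P_\lambda v\|\le2/\Rc$. Testing against $v$ gives $\|\nabla v\|^2\le\lambda^2+2$ and $\|\sqrt Wv\|^2\le2$. So $U=(v,-i\lambda v)$ belongs to $\Dc$, with $\|U\|_\Dc\le C\lambda^2$ and $\|U\|_\Hc\ge\lambda$. Since $(\Ac+i\lambda)U=(0,-P_\lambda v)$, Duhamel's formula gives
\[
\|e^{t\Ac}U\|_\Hc\ge\lambda-2t/\Rc\ge\lambda/2,\qquad 0\le t\le\lambda\Rc/4 .
\]
Stability at rate $r$ now implies $r(t)\ge c/\lambda$ for these $t$.
\end{proof}

The simplest traps are walls.

\begin{lemma}[Walls]\label{l:wall}
Every slab $S$ contains traps of arbitrarily large frequency $\lambda$ and quality $K=c_S>0$ if $d=2$, or $K=c\lambda^{d-4}$ if $d\ge4$.
\end{lemma}
\begin{proof}
Let $\Omega\Subset S$ be a strip or a ball, and let $v$ be a normalized Dirichlet eigenfunction of $\Omega$ with eigenvalue $\lambda^2$, extended by zero. Then $v$ is Lipschitz and $(\Delta+\lambda^2)v=-\p_nv\,dS$ is carried by $\p\Omega$. Mollify $v$ and $|\p_nv|\,dS$ at scale $h$ with the same nonnegative kernel, obtaining $u$ and $\nu$. Then $|(\Delta+\lambda^2)u|\le\nu$. As $h\to0$ we have $\|u\|\to1$, and $u=O(h)$ on $\supp\nu$. After normalization we get a trap with $f=0$ and $K=\frac12\|\p_nv\|_{L^1(\p\Omega)}^{-2}$.

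For $d=2$, take a fixed strip $a_1<x<a_1+a$ and $v=c\sin(\pi(x-a_1)/a)e^{iky}$. Then $K$ does not depend on $k$. For $d\ge4$, take the ground state of a small ball, whose radius is a constant multiple of $1/\lambda$. Scaling gives $K=c\lambda^{d-4}$.
\end{proof}

On the standard torus we can do better. The next lemma replaces a repulsive force by one supported where the wave nearly vanishes. It is a form of the homogenization of small obstacles \cite{RT75,CM82}.

\begin{lemma}[Small spheres]\label{l:hom}
Let $S$ be a slab in $\T^d$, $d\ge3$. Let $v,g\in C_c^\infty(S)$ be real, with $g\ge0$ and $v>0$ on $\supp g$. For all $\lambda$ and $\e>0$, there are $\psi,\nu\in C_c^\infty(S)$ with $\nu\ge0$, $\|\nu\|_{L^1}=\|g\|_{L^1}$, and
\[
\|\psi\|\le\e,\qquad \|(\Delta+\lambda^2)\psi-(\nu-g)\|\le\e,\qquad \sup_{\supp\nu}|v+\psi|\le\e .
\]
\end{lemma}
\begin{proof}
1. Let $\Phi$ be the Newton kernel $-c_d|z|^{2-d}$, multiplied by a smooth cutoff equal to $1$ near $0$. Then $\Delta\Phi=\delta_0+\Psi$ with $\Psi$ smooth. We take the support of $\Phi$ small compared with the distance from $\supp g$ to $\p S$.

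Tile $\T^d$ by cubes $B_j$ of small side $h$ and centres $z_j$, and keep those with $g_j=\int_{B_j}g>0$. For these, $v(z_j)\ge c>0$. Define $\rho_j$ by
\[
c_dg_j\rho_j^{2-d}=v(z_j),\qquad\text{so that}\qquad\rho_j\le Ch^{d/(d-2)}=o(h).
\]
Let $\nu_j\ge0$ be smooth, radial about $z_j$, of integral $g_j$, and supported in $\rho_j\le|z-z_j|\le(1+h)\rho_j$. Put $\nu=\sum\nu_j$ and $\psi=\Phi*(\nu-g)$. By Newton's theorem, for $|z-z_j|\le2\sqrt d\,h$,
\begin{equation}\label{e:newton}
|\Phi*\nu_j(z)|\le C\min\big(1,h^d|z-z_j|^{2-d}\big),
\end{equation}
and $\Phi*\nu_j=-v(z_j)+O(h)$ on $\supp\nu_j$.

2. The function $\nu_j-g\mathbf 1_{B_j}$ has integral zero and $L^1$ norm $O(h^d)$. For $|z-z_j|\ge2\sqrt d\,h$, its contribution to $\psi(z)$ is therefore $O(h^{d+1}|z-z_j|^{1-d})$. These contributions sum to $O(h)$. Boundedly many cubes remain. For each of them $\Phi*(g\mathbf 1_{B_j})=O(h^2)$, and \eqref{e:newton} gives $\Phi*\nu_j=O(h^2)$ outside $B_j$. Thus
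\[
\psi=\Phi*\nu_j+O(h)\quad\text{on }B_j,
\]
and $\psi=O(h)$ outside the retained cubes. In particular $v+\psi=O(h)$ on $\supp\nu$.

By \eqref{e:newton}, $\psi$ is uniformly bounded. It is $O(h)$ outside the balls of radius $h^{(d-1)/(d-2)}$ about the $z_j$, whose total volume tends to zero. So $\|\psi\|\to0$ as $h\to0$. Finally,
\[
(\Delta+\lambda^2)\psi-(\nu-g)=\lambda^2\psi+\Psi*(\nu-g),
\]
and the last term is $O(h)$ by the same cancellation on each cube.
\end{proof}

Let $\mu(m)$ be the number of $k\in\Z^{d-1}$ with $|k|^2=m$, and put $\mu^*(L)=\max_{m\le L}\mu(m)$. Counting lattice points in a ball gives
\begin{equation}\label{e:mu}
\mu^*(L)\ge cL^{(d-3)/2}.
\end{equation}
For $d=3$, $\mu^*(L)$ grows faster than any power of $\log L$. Indeed, $\mu((p_1\cdots p_k)^a)=4(a+1)^k$ for distinct primes $p_i\equiv1\pmod4$.

\begin{proposition}[Wires]\label{p:wire}
Let $S$ be a slab in $\T^d$, $d\ge3$. For arbitrarily large integers $L$, the slab $S$ contains a trap with
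\[
\lambda\sim L^{1/2}(\log L)^6,\qquad K=c\,\mu^*(L)(\log L)^{-3},
\]
where $c>0$ depends only on $d$.
\end{proposition}
\begin{proof}
Use coordinates $(x,y)\in\T\times\T^{d-1}$. After a translation we may assume that $S$ contains $\{|x|\le a\}$, with $0<a\le1$.

1. Given $L_0\ge1$, let $L$ maximize $\mu(m)(L_0+m)^{-d}$ over $m\ge0$. Then $\mu(L)\ge2^{-d}\mu^*(L_0)$, so $L\to\infty$ as $L_0\to\infty$. Moreover
\begin{equation}\label{e:rec}
\mu(m)\le\mu(L)\max(1,m/L)^d\qquad\text{for all }m\ge0 .
\end{equation}
In particular $\mu(L)=\mu^*(L)$.

Fix a smooth radial function $\varsigma\ge0$ on $\R^{d-1}$, of integral $1$ and supported in $|y|\le1/2$. On $\T^{d-1}$ define
\[
\sigma_m(y)=\sum_{|k|^2=m}\hat\varsigma(k/\sqrt L)\cos(k\cdot y),\qquad \sigma=\sum_{m\ge0}\sigma_m ,
\]
where $\hat\varsigma(\eta)=\int e^{-i\eta\cdot y}\varsigma(y)\,dy$. By Poisson summation, $\sigma$ is nonnegative, has mean $1$, and is supported in $|y|\le1/(2\sqrt L)$. For $|\eta|=1$ we have $\hat\varsigma(\eta)\ge\cos\frac12$. With \eqref{e:rec} and the rapid decay of $\hat\varsigma$, this gives
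\begin{equation}\label{e:sig}
\sigma_L\ge\tfrac12\mu(L)\ \text{ on }\supp\sigma,\qquad \|\sigma_L\|_{L^2}^2\ge c\mu(L),\qquad \sum_{m\ne L}\frac{\|\sigma_m\|_{L^\infty}}{|m-L|}\le C\mu(L)\log L .
\end{equation}

2. Set
\[
A=\lceil(\log L)^2\rceil,\qquad q=A^3,\qquad \lambda^2=q^2L+2A,\qquad \varphi(x)=e^{-Ax^2},\qquad T=\p_x^2+2A.
\]
Then $T\varphi=4A^2x^2\varphi\ge0$. On functions of the form $F(x)\sigma_m(qy)$, the operator $\Delta+\lambda^2$ acts as $T-q^2(m-L)$. The dilation by $q$ has thus opened gaps of size $q^2$ around the distinguished eigenvalue. For $|x|\le1$ define
\[
w=\varphi(x)\sigma_L(qy)-\sum_{m\ne L}\sum_{l=1}^A\frac{T^l\varphi(x)}{(q^2(m-L))^l}\,\sigma_m(qy).
\]
The sum over $l$ telescopes, and
\begin{equation}\label{e:w}
(\Delta+\lambda^2)w=T\varphi(x)\,\sigma(qy)-\sum_{m\ne L}\frac{T^{A+1}\varphi(x)}{(q^2(m-L))^A}\,\sigma_m(qy).
\end{equation}

For $|x|\le1$, Cauchy's estimate on a circle of radius $1/A$ gives $|\varphi^{(j)}|\le e^3j!A^j\varphi$. This is at most $e^3(3A^2)^j\varphi$ when $j\le3A$. Consequently
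\[
|T^l\varphi|+(3A^2)^{-1}|\p_xT^l\varphi|\le C(10A^4)^l\varphi,\qquad l\le A+1 .
\]
Recall that $q^2=A^6$. By \eqref{e:sig}, the double sum in $w$ is at most $CA^{-2}(\log L)\mu(L)\varphi$ in modulus. For large $L$ it follows that
\begin{equation}\label{e:pos}
w\ge\tfrac14\mu(L)\varphi>0\qquad\text{whenever }qy\in\supp\sigma .
\end{equation}
The same bounds give $|w|+|\p_xw|\le CA^2\mu(L)\varphi$. The last sum in \eqref{e:w} is at most $CA^4(10/A^2)^A\mu(L)\log L$, which is $O(L^{-N})$ for every $N$.

3. Choose $\chi,\chi_1\in C_c^\infty(-a,a)$ with values in $[0,1]$, such that $\chi_1=1$ near $0$ and $\chi=1$ on $\supp\chi_1$. Put
\[
v=\chi w,\qquad g=\chi_1(x)\,T\varphi(x)\,\sigma(qy)\ge0 .
\]
Where $\chi_1\ne1$ we have $\varphi\le e^{-c_aA}$, which is smaller than any power of $1/L$. Therefore
\[
\|(\Delta+\lambda^2)v-g\|=O(L^{-N})\qquad\text{for every }N .
\]
By \eqref{e:pos}, $v>0$ on $\supp g$. By orthogonality of the $\sigma_m$, and since $\int_\R T\varphi=2A\int_\R\varphi$, we have for large $L$
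\[
\|v\|^2\ge cA^{-1/2}\mu(L),\qquad \|g\|_{L^1}\le CA^{1/2}.
\]
Apply Lemma \ref{l:hom} with $\e$ sufficiently small in terms of $L$, and set $u=(v+\psi)/\|v+\psi\|$. Then $\nu/\|v+\psi\|$ is a trap of frequency $\lambda$ and quality $c\mu(L)A^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $a>0$ be small and let $S_j=\{2^{-j-1}a<x<2^{-j}a\}$ for $j\ge1$. Given traps $\nu_j$ in $S_j$, of frequency $\lambda_j$ and quality $K_j$, define
\[
W=\chi_0+\sum_{j\ge1}2^{-j}\frac{\nu_j}{\|\nu_j\|_{L^1}} .
\]
Here $\chi_0\ge0$ is smooth, vanishes for $|x|\le a/2$, and equals $1$ outside $\{|x|<a\}$. The function $W$ is integrable, and smooth away from $\{x=0\}$. In each case below we take $\lambda_j$ so large that $2^{-j}K_j\lambda_j\ge6$. Put $t_j=2^{-j}K_j\lambda_j^2/24$. By Lemma \ref{l:trap}, stability at rate $r$ fails if $\lambda_jr(t_j)\to0$.

1. For $d=2$, Lemma \ref{l:wall} gives $t_j=c_j\lambda_j^2$, with $c_j$ independent of $\lambda_j$. As $r(t)=o(t^{-1/2})$, we can choose $\lambda_j$ so large that $\lambda_jr(t_j)\le1/j$.

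2. On $\T^d$ use Proposition \ref{p:wire}, with $\log\lambda_j\ge2^j$. By \eqref{e:mu}, $t_j\ge c\lambda_j^{d-1}(\log\lambda_j)^{-C}$. So $\lambda_jt_j^{-\alpha}\to0$ for every $\alpha>1/(d-1)$. When $d=3$, the quality $K_j$ grows faster than any power of $\log\lambda_j$. Hence $t_j/\lambda_j^2\to\infty$ and $\lambda_jt_j^{-1/2}\to0$.

3. For $d\ge4$, Lemma \ref{l:wall} gives $t_j=c\,2^{-j}\lambda_j^{d-2}$. As $r(t)=o(t^{-1/(d-2)})$, we can again arrange that $\lambda_jr(t_j)\le1/j$.
\end{proof}

\end{document}
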